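\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{The Hodge-$\mathcal D$-conjecture and elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Beilinson's Hodge-$\mathcal D$-conjecture for $K_1$ of elliptic surfaces.
We prove it for every projective elliptic surface $X$ over a curve of genus $g$
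which has at most $\chi(\cO_X)+1-2g$ additive fibers.
This includes all semistable elliptic surfaces over the projective line.
We also prove it for general elliptic surfaces with a section when $\chi(\cO_X)\geq\max(1,g-1)$.
The cycles which account for the transcendental classes come from the multiplicative fibers.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface.
An element of the higher Chow group $\CH^2(X,1)$ is represented by a finite sum
$\xi=\sum_k(C_k,z_k)$, where $C_k\subset X$ is an irreducible curve,
$z_k$ is a nonzero rational function on $C_k$, and $\sum_k\operatorname{div}(z_k)=0$ on $X$.
Up to a nonzero constant, its \emph{real regulator} is the class $r(\xi)\in H^{1,1}(X,\R)$ determined by
\[
r(\xi)\cdot[\omega]=\sum_k\int_{C_k}\log|z_k|\,\omega
\]
for all closed real $(1,1)$-forms $\omega$, see \cite{Be,J,CL2}.
Cycles with constant functions $z_k$ are called \emph{decomposable}, and their regulators span $\NS(X)\otimes\R$.
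We say that the \emph{Hodge-$\mathcal D$-conjecture} holds for $X$ if the image of $r$ spans $H^{1,1}(X,\R)$ over $\R$.
This is an analogue of the Lefschetz $(1,1)$-theorem for classes with real coefficients.

Beilinson's conjectures \cite{Be} predict this statement for every surface defined over $\overline\Q$.
Over $\C$ it can fail.
It is false for very general surfaces of high degree in $\PP^3$ \cite{MS},
and for very general products of two curves whose genera satisfy $g_1g_2\geq2$ \cite{CL1}.
On the other hand, Chen and Lewis \cite{CL2} proved it for general K3 and abelian surfaces,
where general means outside a proper real analytic subset of the moduli space.
See also \cite{CDKL}.
For surfaces of Kodaira dimension one, Asakura \cite{A1,A2} studied the cycles carried by the singular fibers,
and found examples with arbitrarily large geometric genus for which the image of $r$ is not contained in $\NS(X)\otimes\R$.
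To our knowledge, the conjecture was open even for general elliptic surfaces over $\PP^1$ with $p_g\geq2$.

By an \emph{elliptic surface} we mean a relatively minimal genus one fibration $f\colon X\to B$
from a smooth projective surface onto a smooth curve.
It need not have a section, and it may have multiple fibers.
We write $g$ for the genus of $B$ and put $\chi=\chi(\cO_X)$.
We write $a$ for the number of \emph{additive} fibers, that is, fibers of type
$II$, $III$, $IV$, $I_n^*$, $IV^*$, $III^*$ or $II^*$.
The main result needs no genericity assumption.

\begin{thm}\label{thm:main}
The Hodge-$\mathcal D$-conjecture holds for every elliptic surface which satisfies
\[
2g+a\leq\chi+1 .
\]
If the fibration is defined over $\overline\Q$, then cycles defined over $\overline\Q$ suffice.
\end{thm}

For example, a minimal Weierstrass equation $y^2=x^3+c_4x+c_6$ over $\PP^1$ satisfies the assumption
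as soon as the binary forms $c_4$ and $c_6$, of degrees $4\chi$ and $6\chi$, have at most $\chi+1$ distinct common zeros.
Thus the conjecture holds on a dense Zariski open subset of the moduli space of these surfaces,
for every value of $p_g=\chi-1$.

For general surfaces, the genus of the base can be about twice as large.
Let $L$ be a line bundle of degree $\chi\geq1$ on $B$, and let
\[
W_L\subset H^0(B,L^4)\oplus H^0(B,L^6)
\]
be the Zariski open set of pairs $(c_4,c_6)$ such that $4c_4^3+27c_6^2$ has only simple zeros.
It parametrizes elliptic surfaces $y^2=x^3+c_4x+c_6$ with $12\chi$ nodal fibers.
We will prove the following (see Proposition \ref{prop:general}).

\begin{thm}\label{thm:general}
Assume that $H^1(B,L)=0$.
Then $W_L$ is nonempty, and the Hodge-$\mathcal D$-conjecture holds outside a proper real analytic subset of $W_L$.
This applies to any curve $B$ of genus $g\leq\chi+1$ and a general line bundle $L$ of degree $\chi$.
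\end{thm}

The cycles we use are well known.
Suppose that $f$ has a section.
A \emph{multiplicative} fiber $X_b$, that is, a fiber of type $I_n$ with $n\geq1$, is a cycle of rational curves.
It carries a class $\xi_b\in\CH^2(X,1)$, whose definition is recalled in Section \ref{sec:reg}.
Let
\[
R(X)\subset H^{1,1}(X,\R)
\]
be the span of the $r(\xi_b)$, the class of the section, and the classes of the components of the fibers.
For surfaces with a section, we prove the above theorems by showing that $R(X)=H^{1,1}(X,\R)$.
Over $\PP^1$ we can determine the dimension of $R(X)$ in all cases (see Section \ref{sec:span}).

\begin{thm}\label{thm:corank}
Let $X$ be an elliptic surface with a section.
Then the codimension of $R(X)$ in $H^{1,1}(X,\R)$ is at most $2\max(0,2g+a-\chi-1)$.
If $g=0$, equality holds.
\end{thm}

The proofs rest on a count of zeros.
Ulmer and Urz\'ua \cite{UU} attach to a section of $f$ a real analytic one-form with values in a line bundle.
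They bound the tangencies between the section and the Betti foliation by adding up the winding numbers of this form.
We attach the same kind of form to a real class of type $(1,1)$, which need not be algebraic,
and Section \ref{sec:local} is their local computation in this setting.
The new point is that the winding number at a multiplicative fiber $X_b$ is negative
exactly when the class pairs nontrivially with $r(\xi_b)$.
If the line bundle is negative enough, this must happen for some $b$.
Positivity of zeros is used in a similar way in the automatic transversality theorem of \cite{HLS}.

Some numerical assumption is necessary, as the product of an elliptic curve and a curve of genus two shows \cite{CL1}.
The bound in Theorem \ref{thm:main} for $g=0$, and the bound $g\leq\chi+1$ in Theorem \ref{thm:general},
are optimal for the equality $R(X)=H^{1,1}(X,\R)$.
Beyond these bounds, we do not decide when other cycles make the conjecture true.

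\section{Normal functions for real classes}\label{sec:normal}

In this section $f\colon X\to B$ is an elliptic surface with a section $\sigma$.
We refer to \cite{K}, \cite[Chapter V]{BHPV} and \cite[Chapter I]{FM} for the standard facts on elliptic surfaces.
Let $B^\circ\subset B$ be the set of points with smooth fiber, and write $X_U=f^{-1}(U)$.
The sheaf
\[
\cN=R^1f_*\cO_X
\]
is a line bundle of degree $-\chi$, and its fiber at any $b\in B$ is $H^1(X_b,\cO_{X_b})$.
For a disk $\Delta\subset B$ we have $\Gamma(\Delta,\cN)=H^1(X_\Delta,\cO)$.

For $b\in B^\circ$, the map $H^1(X_b,\R)\to H^1(X_b,\cO_{X_b})$ is an isomorphism of real vector spaces.
Hence the Gauss--Manin connection gives a flat connection $\nabla$ on the real vector bundle underlying $\cN|_{B^\circ}$.
Locally, the flat sections form a space $\R e+\R\tau e$,
where $e$ is a holomorphic frame of $\cN$ and $\tau$ is a holomorphic function with $\im\tau>0$.

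\begin{lem}\label{lem:formula}
Let $\nu=we$ be a local holomorphic section of $\cN|_{B^\circ}$. Then
\begin{equation}\label{eq:nabla}
\nabla\nu=\Bigl(dw-\frac{\im w}{\im\tau}\,d\tau\Bigr)\otimes e .
\end{equation}
In particular, $\nabla\nu$ is a real analytic section of the complex line bundle $K_B\otimes\cN$.
\end{lem}

\begin{proof}
Write $w=u+v\tau$ with real functions $u$ and $v$, so that $v=\im w/\im\tau$.
Then $\nabla\nu=(du+\tau\,dv)\otimes e=(dw-v\,d\tau)\otimes e$.
\end{proof}

Let $P(X)\subset H^{1,1}(X,\R)$ be the space of classes which are orthogonal to $\sigma(B)$
and to all components of the fibers.
Take $\lambda\in P(X)$ and represent it by a closed real $(1,1)$-form $\omega$.
Let $\Delta$ be a small disk centered at a point $b\in B$.
Since $X_\Delta$ retracts onto $X_b$, the group $H_2(X_\Delta,\R)$ is spanned by the components of $X_b$.
Therefore we can write
\[
\omega|_{X_\Delta}=d\beta
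\]
with a smooth real one-form $\beta$.
As $\omega$ is of type $(1,1)$, we have $\dbar\beta^{0,1}=0$.
We put
\[
\nu_\Delta=[\beta^{0,1}]\in H^1(X_\Delta,\cO)=\Gamma(\Delta,\cN).
\]
Note that $\nu_\Delta$ is holomorphic at $b$ even if $X_b$ is singular.

Another choice of $\beta$ changes $\nu_\Delta$ by an element of the image of $H^1(X_\Delta,\R)$,
which is flat over $\Delta\cap B^\circ$.
For the same reason, $\nu_\Delta-\nu_{\Delta'}$ is flat over $\Delta\cap\Delta'\cap B^\circ$.
Any other representative of $\lambda$ has the form $\omega+i\partial\dbar\varphi$ with a real function $\varphi$ on $X$.
For it we can use $\beta+\frac i2(\dbar\varphi-\partial\varphi)$, which gives the same $\nu_\Delta$.
Thus the following definition involves no choices.

\begin{defn}
We denote by $\eta_\lambda$ the real analytic section of $K_B\otimes\cN$ over $B^\circ$
which equals $\nabla\nu_\Delta$ on each $\Delta\cap B^\circ$.
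\end{defn}

\begin{prop}\label{prop:inj}
The map $\lambda\mapsto\eta_\lambda$ is $\R$-linear and injective on $P(X)$.
\end{prop}

\begin{proof}
Linearity is clear. Assume that $\eta_\lambda=0$.
Then each $\nu_\Delta$ is flat on the punctured disk,
so it is given there by a monodromy invariant class in the first real cohomology of a smooth fiber.
By the local invariant cycle theorem, this class comes from $H^1(X_\Delta,\R)$.
After subtracting a closed real form from $\beta$, we may therefore assume that $\nu_\Delta=0$.
This means that $\beta^{0,1}=\dbar h$ for a smooth function $h$ on $X_\Delta$, and hence
\[
\omega|_{X_\Delta}=d(\dbar h+\partial\bar h)=i\partial\dbar\varphi_\Delta,\qquad \varphi_\Delta=2\im h .
\]
The differences $\varphi_\Delta-\varphi_{\Delta'}$ are pluriharmonic, so they are constant on each fiber.
It follows that the functions $\varphi_\Delta-\varphi_\Delta\circ\sigma\circ f$ glue to a smooth function $\psi$ on $X$,
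and we have
\[
\omega=i\partial\dbar\psi+f^*\sigma^*\omega .
\]
The form $\sigma^*\omega$ is exact because $\lambda\cdot\sigma(B)=0$. Thus $\lambda=0$.
\end{proof}

Since $B^\circ$ is connected and $\eta_\lambda$ is real analytic,
$\eta_\lambda$ does not vanish identically on any nonempty open set when $\lambda\neq0$.

\section{Local calculation}\label{sec:local}

In this section we consider a relatively minimal elliptic fibration with a section over a disk $\Delta$,
which is smooth away from the origin.
We keep the notation $\cN$ and $\nabla$, and shrink $\Delta$ when necessary.
Let $\nu$ be a holomorphic section of $\cN$ on $\Delta$ such that $\nabla\nu$ is not identically zero.
Choose a coordinate $t$ and a holomorphic frame $e$ of $\cN$ on $\Delta$, and write
\[
\nu=w(t)e,\qquad \nabla\nu=A\,dt\otimes e\quad(t\neq0).
\]
If $A$ has no zero on some punctured neighborhood of the origin,
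we define the \emph{index} $\ind_0\nabla\nu$ to be the winding number of $A$ along a small positively oriented circle around the origin.
It does not depend on $t$ or $e$.
Each of the next three lemmas includes the assertion that the index is defined.
As mentioned in the introduction, they follow the computation of \cite{UU}.

\begin{lem}\label{lem:smooth}
Assume that the central fiber is smooth.
Then $\ind_0\nabla\nu\geq0$, and the inequality is strict if $\nabla\nu$ vanishes at the origin.
If $\nu$ vanishes at the origin to order $l\geq1$, then $\ind_0\nabla\nu=l-1$.
\end{lem}

\begin{proof}
Take $e$, $\tau$, $u$ and $v$ as in Lemma \ref{lem:formula} and its proof.
The imaginary part of the identity $du+\tau\,dv=A\,dt$ reads
\[
(\im\tau)\,dv=\frac1{2i}\bigl(A\,dt-\bar A\,d\bar t\bigr).
\]
Since $A=w'-v\tau'$, we obtain
\begin{equation}\label{eq:CR}
\frac{\partial A}{\partial\bar t}=-\tau'\frac{\partial v}{\partial\bar t}=\frac{\tau'}{2i\im\tau}\,\bar A .
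\end{equation}
Let $A_k$ be the nonzero homogeneous term of lowest degree $k$ in the Taylor series of $A$ in $t$ and $\bar t$.
The right hand side of \eqref{eq:CR} is $O(|t|^k)$, so $\partial A_k/\partial\bar t=0$.
Thus $A=ct^k+O(|t|^{k+1})$ with $c\neq0$, and the index is $k$.
This proves the first assertion.
If $w$ vanishes to order $l\geq1$, then $v=O(|t|^l)$.
Hence $A=w'+O(|t|^l)$ and $k=l-1$.
\end{proof}

Next, let the central fiber $X_0$ be of type $I_n$ with $n\geq1$.
Then $H^1(X_\Delta,\Z)=H^1(X_0,\Z)\cong\Z$, and the map $H^1(X_0,\C)\to H^1(X_0,\cO_{X_0})$ is an isomorphism.
Therefore the image $e$ of a generator of $H^1(X_\Delta,\Z)$ is a frame of $\cN$.
We call it an \emph{integral frame}.
By Kodaira's description of such fibers \cite{K}, there is a coordinate $t$ for which
the local flat sections on the punctured disk are $\R e+\R\tau e$ with
\[
\tau=\frac n{2\pi i}\log t .
\]

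\begin{lem}\label{lem:mult}
Assume that the central fiber is multiplicative, and write $\nu=we$ in an integral frame.
\begin{enumerate}
\item If $\im w(0)\neq0$, then $\ind_0\nabla\nu=-1$.
\item If $\im w(0)=0$, then $\ind_0\nabla\nu=\ord_0(w-w(0))-1\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\im\tau=-\frac n{2\pi}\log|t|$, so \eqref{eq:nabla} becomes
\[
A=w'(t)-\frac{i\,\im w(t)}{t\log|t|}.
\]
In the first case, $(t\log|t|)A$ tends to the nonzero number $-i\im w(0)$ as $t\to0$.
Since $\log|t|$ is real and nonzero, the winding number of $A$ is $-1$.

In the second case the section $w(0)e$ is flat, so we may subtract it from $\nu$.
As $\nabla\nu\neq0$, we then have $w=ct^l+O(|t|^{l+1})$ with $c\neq0$ and $l\geq1$.
It follows that
\[
A=lct^{l-1}\Bigl(1+O\Bigl(\frac1{|\log|t||}\Bigr)\Bigr),
\]
and the winding number is $l-1$.
\end{proof}

By these two lemmas, whenever the central fiber is smooth or multiplicative we have
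\begin{equation}\label{eq:ord}
\ind_0\nabla\nu\geq\ord_0\nu-1 .
\end{equation}

\begin{lem}\label{lem:add}
Assume that the central fiber is additive. Then $\ind_0\nabla\nu\geq-1$.
If moreover the $j$-invariant is constant, then $A$ is meromorphic on $\Delta$.
\end{lem}

\begin{proof}
Consider the base change $\Delta'\to\Delta$ given by $t=s^{12}$,
and let $X'\to\Delta'$ be the relatively minimal model of the pull back.
Its monodromy is unipotent, so its central fiber is smooth or multiplicative.
Let $\cN'$ be the corresponding line bundle on $\Delta'$ and let $e'$ be a frame of it.

Resolve the meromorphic map $X'\dashrightarrow X_\Delta$ by a sequence of blow ups $Y\to X'$.
We obtain a map
\[
H^1(X_\Delta,\cO)\to H^1(Y,\cO)=H^1(X',\cO).
\]
Over the punctured disk, it is the natural identification of the pull back of $\cN$ with $\cN'$,
and this identification respects $\nabla$.
Hence $e$ pulls back to $\rho(s)e'$, where $\rho$ is holomorphic on $\Delta'$ and has no zero outside the origin.
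Put $k=\ord_0\rho\geq0$.
The pull back $\nu'$ of $\nu$ satisfies
\[
\nu'=w(s^{12})\rho(s)e',\qquad \nabla\nu'=12s^{11}\rho(s)A(s^{12})\,ds\otimes e' .
\]
The index of $\nabla\nu'$ is defined, so $A$ has no zero on a punctured neighborhood of the origin.
Applying \eqref{eq:ord} to $\nu'$, we get
\[
11+k+12\ind_0\nabla\nu=\ind_0\nabla\nu'\geq k-1 .
\]
This gives $\ind_0\nabla\nu\geq-1$.

If the $j$-invariant is constant, then the central fiber of $X'$ is smooth and $d\tau=0$.
So $\nabla\nu'$ is holomorphic on $\Delta'$ by \eqref{eq:nabla}, and $A$ is meromorphic.
\end{proof}

\section{Explicit description of the regulator}\label{sec:reg}

We return to the situation of Section \ref{sec:normal}.
Let $X_b$ be a fiber of type $I_n$ with $n\geq1$, and let $C_k$, $k\in\Z/n\Z$, be its components in cyclic order.
Choose normalizations $\iota_k\colon\PP^1\to C_k$ such that $0$ and $\infty$ are the points lying over the nodes of $X_b$, and
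\[
\iota_k(\infty)=\iota_{k+1}(0).
\]
Let $z_k$ be the rational function on $C_k$ given by the standard coordinate $z$ of $\PP^1$.
The divisors of the $z_k$ add up to zero on $X$, so we obtain a class
\[
\xi_b=\sum_k(C_k,z_k)\in\CH^2(X,1).
\]
Other choices change $\xi_b$ only by a sign and by decomposable cycles supported on $X_b$.

Let $\Delta$ be a small disk centered at $b$.
Let $\gamma$ be a closed real one-form on $X_\Delta$ whose integral is $1$
along a loop which runs from $\iota_k(0)$ to $\iota_k(\infty)$ in each $C_k$.
Then $e=[\gamma^{0,1}]$ is an integral frame of $\cN$ on $\Delta$.

\begin{prop}\label{prop:reg}
Let $\lambda\in P(X)$ and write $\nu_\Delta=we$. Then
\[
r(\xi_b)\cdot\lambda=-2\pi\im w(b).
\]
\end{prop}

\begin{proof}
Let $\omega$ and $\beta$ be the forms used to define $\nu_\Delta$.
The equality $\nu_\Delta=we$ in $H^1(X_\Delta,\cO)$ means that
\[
\beta^{0,1}=(w\circ f)\,\gamma^{0,1}+\dbar h
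\]
for a smooth function $h$ on $X_\Delta$.
Since $\PP^1$ is simply connected, we can write $\iota_k^*\gamma=d\theta_k$ with a smooth real function $\theta_k$.
By the choice of $\gamma$, we have
\[
\sum_k\bigl(\theta_k(\infty)-\theta_k(0)\bigr)=1 .
\]
Put $G_k=w(b)\theta_k+h\circ\iota_k$.
Then $\iota_k^*\beta^{0,1}=\dbar G_k$, and since $\beta$ is real,
\[
\iota_k^*\omega=d\bigl(\dbar G_k+\partial\bar G_k\bigr)=2i\,\partial\dbar\im G_k .
\]
The Poincar\'e--Lelong formula $\frac i\pi\partial\dbar\log|z|=\delta_0-\delta_\infty$ gives
\[
\int_{\PP^1}\log|z|\;\iota_k^*\omega=2\pi\bigl(\im G_k(0)-\im G_k(\infty)\bigr).
\]
Now take the sum over $k$.
The terms containing $h$ cancel because $\iota_k(\infty)=\iota_{k+1}(0)$.
The remaining terms add up to $-2\pi\im w(b)$.
\end{proof}

Together with Lemma \ref{lem:mult}, this gives the following.

\begin{cor}\label{cor:index}
Let $\lambda\in P(X)$ be nonzero and let $X_b$ be a multiplicative fiber.
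If $r(\xi_b)\cdot\lambda\neq0$, then $\ind_b\eta_\lambda=-1$.
If $r(\xi_b)\cdot\lambda=0$, then $\ind_b\eta_\lambda\geq0$.\qed
\end{cor}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

First assume that $f$ has a section, and let $\lambda\in P(X)$ be nonzero.
By Proposition \ref{prop:inj} and Section \ref{sec:local},
every point of $B$ has a punctured neighborhood on which $\eta_\lambda$ is defined and has no zero.
Since $B$ is compact, $\eta_\lambda$ is a nowhere vanishing continuous section of $K_B\otimes\cN$ outside a finite set.
The sum of the winding numbers of such a section is the degree of the line bundle. Thus
\begin{equation}\label{eq:sum}
\sum_{b\in B}\ind_b\eta_\lambda=2g-2-\chi .
\end{equation}

\begin{prop}\label{prop:count}
Let $X$ be an elliptic surface with a section, and let $\lambda\in P(X)$ be nonzero.
Then there are at least $\chi+2-2g-a$ multiplicative fibers $X_b$ with $r(\xi_b)\cdot\lambda\neq0$.
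\end{prop}

\begin{proof}
Let $N$ be the number of such fibers.
By Corollary \ref{cor:index}, each of them contributes $-1$ to \eqref{eq:sum}.
By Lemma \ref{lem:add}, each additive fiber contributes at least $-1$.
All other contributions are nonnegative, by Lemma \ref{lem:smooth} and Corollary \ref{cor:index}.
Hence $2g-2-\chi\geq-N-a$.
\end{proof}

The intersection form on $H^{1,1}(X,\R)$ is nondegenerate, and the orthogonal complement of $R(X)$ is
\[
Q(X)=\{\lambda\in P(X)\mid r(\xi_b)\cdot\lambda=0\text{ for all multiplicative fibers }X_b\}.
\]
If $2g+a\leq\chi+1$, then $Q(X)=0$ by Proposition \ref{prop:count}, and so $R(X)=H^{1,1}(X,\R)$.
For any irreducible curve $C$ we have $r(C,2)=(\log2)[C]$.
Therefore $R(X)$ lies in the span of the image of $r$.
This proves the Hodge-$\mathcal D$-conjecture when there is a section.

Now let $f\colon X\to B$ be any elliptic surface with $2g+a\leq\chi+1$, and let $J\to B$ be its Jacobian fibration.
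A fiber of $X$ of type ${}_mI_n$ corresponds to a fiber of $J$ of type $I_n$,
and the other fibers of $X$ and $J$ have the same types, see \cite[Chapter I]{FM}.
So $X$ and $J$ have the same invariants $g$, $a$ and $\chi$, and the conjecture holds for $J$.

Let $U\subsetneq B$ be a nonempty Zariski open set over which $f$ is smooth.
Let $H$ be an ample divisor on $X$ and let $k$ be its degree on the fibers.
The rule $x\mapsto\cO(kx-H|_{X_{f(x)}})$ defines a morphism $X_U\to J_U$ over $U$,
which is a finite unramified covering on each fiber.
By the Leray spectral sequence, it induces an isomorphism of mixed Hodge structures
\begin{equation}\label{eq:iso}
H^2(J_U,\Q)\cong H^2(X_U,\Q).
\end{equation}
Choose a sequence of blow ups $p\colon\widetilde X\to X$, with centers outside $X_U$,
such that this morphism extends to $q\colon\widetilde X\to J$.
Put $\Gamma=p_*q^*$.

The restriction map $H^2(X,\Q)\to H^2(X_U,\Q)$ has image $W_2H^2(X_U,\Q)$,
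and its kernel is spanned by the components of $X\setminus X_U$.
The same holds for $J$.
Since $\Gamma$ restricts to the isomorphism \eqref{eq:iso}, we obtain
\[
H^{1,1}(X,\R)=\Gamma\bigl(H^{1,1}(J,\R)\bigr)+\NS(X)\otimes\R .
\]
The correspondence $\Gamma$ also acts on higher Chow groups, and the regulator commutes with this action \cite{Be,J}.
Hence the conjecture for $J$ implies the conjecture for $X$.

Finally, assume that $f$ is defined over $\overline\Q$.
Then $J$, $\Gamma$, the cycles $\xi_b$ on $J$, and curves generating the N\'eron--Severi groups
can all be defined over $\overline\Q$.
This completes the proof of Theorem \ref{thm:main}.\qed

\section{The span of the singular fibers}\label{sec:span}

In this section we study $R(X)$ outside the range of Theorem \ref{thm:main}.
Let $X$ be an elliptic surface with a section, and let $m$ be the number of its multiplicative fibers.
Recall that the codimension of $R(X)$ is $\dim Q(X)$.

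Assume for the moment that $\chi\geq1$, so that $h^{1,1}(X)=10\chi+2g$.
Let $n_b$ be the number of components of $X_b$.
The Euler number of $X_b$ is $n_b$ for a multiplicative fiber and $n_b+1$ for an additive fiber,
and these numbers add up to $12\chi$.
So the section and the components of the fibers span a space of dimension
\[
2+\sum_b(n_b-1)=2+12\chi-m-2a .
\]
It follows that $\dim P(X)=m+2(g+a-\chi-1)$.
Since $Q(X)$ is defined in $P(X)$ by $m$ linear equations, we have
\begin{equation}\label{eq:lower}
\dim Q(X)\geq2(g+a-\chi-1).
\end{equation}
In particular, the equality $R(X)=H^{1,1}(X,\R)$ requires $g+a\leq\chi+1$.
This is the optimality stated in the introduction.

\subsection{The case of an arbitrary surface}

\begin{proof}[Proof of Theorem \ref{thm:corank}]
Put $\delta=2g+a-\chi-1$.
If $\delta\leq0$, we have seen that $Q(X)=0$.
Assume that $\delta>0$, and choose distinct points $b_1,\dots,b_\delta\in B^\circ$.
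Consider the $\R$-linear map
\[
Q(X)\to\bigoplus_{i=1}^{\delta}(K_B\otimes\cN)|_{b_i},\qquad \lambda\mapsto\bigl(\eta_\lambda(b_i)\bigr)_i .
\]
Suppose that $\lambda\neq0$ is in its kernel.
Then the index of $\eta_\lambda$ is at least $1$ at each $b_i$ by Lemma \ref{lem:smooth}.
It is at least $-1$ at each additive fiber, and nonnegative elsewhere.
So \eqref{eq:sum} gives
\[
2g-2-\chi\geq\delta-a=2g-1-\chi,
\]
which is impossible.
Thus the map is injective, and $\dim Q(X)\leq2\delta$.

If $g=0$ and $\delta>0$, then $a>0$ and hence $\chi\geq1$.
In this case \eqref{eq:lower} is the opposite inequality.
\end{proof}

\subsection{The case of a general surface}

When the $j$-invariant is constant, the form $\eta_\lambda$ is holomorphic.
Then we can use the line bundle $K_B\otimes\cN$ itself, and not only its degree.
We take advantage of this by specialization.
For a Weierstrass equation with coefficients in $L^4$ and $L^6$, we identify $\cN$ with $L^{-1}$
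by means of the relative one-form $dx/y$.

\begin{prop}\label{prop:general}
Let $L$ be a line bundle of degree $\chi\geq1$ on $B$ such that $L^4$ and $L^6$ are generated by global sections.
Then $W_L$ is nonempty, and outside a proper real analytic subset of $W_L$ we have
\[
\dim Q(X)\leq2h^1(B,L).
\]
\end{prop}

\begin{proof}
Choose $c_6\in H^0(B,L^6)$ with simple zeros, and $c_4\in H^0(B,L^4)$ which vanishes at none of them.
For $\varepsilon$ in a small disk around $0\in\C$, the equations
\[
X^\varepsilon\colon\quad y^2=x^3+\varepsilon c_4x+c_6
\]
define a smooth projective family of elliptic surfaces, all of whose fibers are irreducible.
The surface $X^0$ has constant $j$-invariant, and its singular fibers are cuspidal curves over the zeros of $c_6$.
For small $\varepsilon\neq0$, the discriminant $4\varepsilon^3c_4^3+27c_6^2$ has two simple zeros near each zero of $c_6$,
and no other zeros.
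So $(\varepsilon c_4,c_6)\in W_L$.

We claim that $\dim Q(X^\varepsilon)\leq2h^1(B,L)$ for all small $\varepsilon\neq0$.
Suppose that this fails for a sequence $\varepsilon_k\to0$.
The spaces $P(X^\varepsilon)$ form a continuous real vector bundle on the disk.
After passing to a subsequence, we can find subspaces of $Q(X^{\varepsilon_k})$ of dimension $2h^1(B,L)+1$
which converge to a subspace $Q_0\subset P(X^0)$ of the same dimension.
Take a nonzero $\lambda\in Q_0$ and write it as a limit of nonzero classes $\lambda_k\in Q(X^{\varepsilon_k})$.

First we check that $\eta_{\lambda_k}$ converges to $\eta_\lambda$, locally uniformly away from the zeros of $c_6$.
Fix a K\"ahler metric on the total space of the family.
The harmonic representatives $\omega_k$ of $\lambda_k$ converge in the $C^\infty$ topology
to the harmonic representative $\omega$ of $\lambda$.
Let $\Delta$ be a small disk whose closure contains no zero of $c_6$.
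For small $\varepsilon$, we can identify the fibrations $X^\varepsilon_\Delta\to\Delta$
with the product of $\Delta$ and a real two-torus, smoothly in $\varepsilon$.
On this product, exact forms have primitives which depend continuously on the form:
use the contraction of $\Delta$ and the Green operator of the torus.
So we can choose real primitives $\beta_k$ of $\omega_k$ which converge to a primitive $\beta$ of $\omega$.
The corresponding holomorphic sections of $L^{-1}$ are given by the fiber integrals of $\beta_k\wedge dx/y$.
Hence they converge locally uniformly, and so do their derivatives.
The frame $e$ and the period $\tau$ can be chosen to depend holomorphically on $\varepsilon$.
The convergence of $\eta_{\lambda_k}$ now follows from \eqref{eq:nabla}.

Let $b$ be a zero of $c_6$.
Take a small closed disk $D$ centered at $b$ such that $\eta_\lambda$ is defined and has no zero on $D\setminus\{b\}$.
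For large $k$, the forms $\eta_{\lambda_k}$ and $\eta_\lambda$ have the same winding number along $\partial D$.
Thus
\[
\ind_b\eta_\lambda=\sum_{b'\in D}\ind_{b'}\eta_{\lambda_k}.
\]
The surface $X^{\varepsilon_k}$ has no additive fiber, and $\lambda_k\in Q(X^{\varepsilon_k})$.
So every term on the right is nonnegative, by Lemma \ref{lem:smooth} and Corollary \ref{cor:index}.

On the other hand, $\eta_\lambda$ is holomorphic away from the zeros of $c_6$ by \eqref{eq:nabla},
and it is meromorphic at $b$ by Lemma \ref{lem:add}.
Its order at $b$ is its index, so it has no pole.
By Proposition \ref{prop:inj}, we obtain an injective $\R$-linear map
\[
Q_0\to H^0(B,K_B\otimes L^{-1}).
\]
The target has real dimension $2h^1(B,L)$ by Serre duality.
This is a contradiction, and the claim follows.

Locally on $W_L$, the $12\chi$ cycles $\xi_b$ vary in holomorphic families.
Their Abel--Jacobi invariants are holomorphic sections of the bundle with fibers $H^2(X,\C)/(F^2+H^2(X,\Z(2)))$.
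The real regulator is obtained by dividing further by $H^2(X,\R(2))$,
so the classes $r(\xi_b)$ vary real analytically, see \cite{CL2}.
Therefore the inequality $\dim Q(X)>2h^1(B,L)$ defines a closed real analytic subset of the connected manifold $W_L$.
By the claim, it is a proper subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $H^1(B,L)=0$, then $\chi\geq g-1$ by the Riemann--Roch theorem.
Together with $\chi\geq1$, this gives $4\chi\geq2g$.
So $L^4$ and $L^6$ are generated by global sections.
By Proposition \ref{prop:general}, we have $R(X)=H^{1,1}(X,\R)$ outside a proper real analytic subset of $W_L$.
The last assertion holds because a general line bundle of degree at least $g-1$ is nonspecial.
\end{proof}

Let $\CH^2(X,1)_{\mathrm{ind}}$ be the quotient of $\CH^2(X,1)$ by the decomposable cycles.
The regulator induces a homomorphism from this group to $H^{1,1}(X,\R)/(\NS(X)\otimes\R)$,
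whose image spans the target when the Hodge-$\mathcal D$-conjecture holds.
So we obtain the following.

\begin{cor}
Let $X$ be an elliptic surface with $\chi\geq1$ and Picard number $\rho(X)$.
Assume that $X$ satisfies the assumption of Theorem \ref{thm:main},
or that it is general in the sense of Theorem \ref{thm:general}. Then
\[
\dim_\Q\bigl(\CH^2(X,1)_{\mathrm{ind}}\otimes\Q\bigr)\geq10\chi+2g-\rho(X).
\]
In particular, every semistable elliptic surface over $\PP^1$ with $\rho(X)<h^{1,1}(X)$
carries an indecomposable cycle of infinite order.\qed
\end{cor}

\end{document}
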